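# Necessary and Sufficient Conditions on Initial Data in the Problem of Consistency on Cubic Lattices for Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Mokhov's consistency problem, in which the determinants on all elementary $N\times N$ squares of a cubic lattice, bent and unbent, must vanish. For $3\times3$ determinants we find explicit necessary and sufficient conditions on initial data under which the problem is well posed on the whole lattice $\mathbb Z^3$. For the stronger consistency principle we obtain a criterion of unique solvability for every order $N\ge3$ on every lattice $\mathbb Z^d$, $d\ge3$. We show that nonvanishing of all minors formed by initial data guarantees uniqueness in the bent problem only when $N=d=3$, and we give conditions that guarantee it in all cases. Finally, for $3\times 3$ determinants without bending, nine lines of generic initial data can be prescribed, but ten cannot.

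## 1. Introduction

Consistency around a cube was introduced as an integrability test for equations on $2\times2$ squares [4, 5, 6]. Mokhov [1, 2] proposed a modified principle, involving bent $N\times N$ squares, and showed that vanishing determinants satisfy it on $\mathbb Z^3$ for generic initial data. In [3] he made the word "generic" explicit for $N=3$ on one $3\times3\times3$ cube: it suffices that all $2\times2$ minors formed by initial data be nonzero. There are 21 such minors. The passage to the whole lattice is given in [3] as a scheme of proof for generic data.

We replace this local sufficient condition by a global necessary and sufficient one (Theorem 1). On a single cube, four of the 21 minors are enough (Proposition 1). Theorem 2 gives an exact criterion for the stronger principle of [3, Theorem 2] in all orders and dimensions. Theorems 3–5 concern bent squares in higher orders and dimensions. Theorem 6 determines how much initial data the unbent problem admits; by [3], six lines are possible and twelve are not.

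The particular solution (2) below is not new. It is the formula that reconstructs a tensor of low multilinear rank from its fibres, due to Caiafa and Cichocki [8] and Zhang [9, Theorem 1]. Related formulas describe planar solutions [7] and tame integer hypertilings [10]. In [8, 9] the global rank bound is a hypothesis. Here only determinants on neighbouring points are assumed to vanish, and already for matrices this does not bound the rank [11]. Our main task is to decide when other solutions exist. The idea of propagating linear dependence from basic lines comes from [2, 3].

## 2. Bent elementary $N\times N$ squares and initial data

Let $\mathbb K=\mathbb R$ or $\mathbb C$, let $N\ge3$ and $d\ge3$, and put $r=N-1$ and $E=\{0,\dots,r-1\}$. We consider fields $u:\mathbb Z^d\to\mathbb K$.

A *$\mu$-line* is a lattice line parallel to the $\mu$th axis; we identify it with the sequence of values on it. A *$(\mu,\nu)$-plane* is a lattice plane parallel to the $\mu$th and $\nu$th axes. A *window* is a set of $N$ consecutive integers.

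Take $N$ distinct $\mu$-lines whose positions form a lattice path in $\mathbb Z^{d-1}$ with at most one turn, and restrict them to a window. The result is an *elementary square*, called *bent* if the path turns. We impose the equation
$$\det(\text{values of }u\text{ on the }N\text{ lines in the window})=0. \tag{1}$$

Initial data are given on the *core* $E^d$ and on $r$ *basic* lines of each direction. For $\mu<d$, the basic $\mu$-lines have $x_d\in E$ and all other transverse coordinates zero. The basic $d$-lines have $x_1\in E$ and all other transverse coordinates zero. For $N=d=3$ these are exactly the data of [3]. A coordinate is called *outer* if it is not in $E$. An initial point has at most one outer coordinate.

**Problem B.** Extend the initial data so that (1) holds on all elementary squares, bent and unbent.

**Problem S.** Extend the initial data so that (1) holds for any $N$ parallel lines and any window.

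Problem S is the first assertion of the stronger principle in [3, Theorem 2]. Every solution of S solves B. We call Problem B *well posed* if it has exactly one solution and remains solvable after every sufficiently small change of the data in the cube $\{0,\dots,r\}^d$.

Let $f^\mu_n\in\mathbb K^r$ be the column of values on the basic $\mu$-lines at $x_\mu=n$. The *Casoratians* of the data are
$$W_\mu(n)=\det(f^\mu_n,\dots,f^\mu_{n+r-1}),\qquad 1\le\mu\le d,\quad n\in\mathbb Z .$$
Put $F_\mu=(f^\mu_0,\dots,f^\mu_{r-1})$ and $\Delta=\prod_\mu W_\mu(0)$. Let $e_0,\dots,e_{r-1}$ be the standard basis of $\mathbb K^r$. The core defines a multilinear form by $T(e_{i_1},\dots,e_{i_d})=u_{i_1\dots i_d}$. If $\Delta\neq0$, set
$$a^\mu_n=F_\mu^{-1}f^\mu_n,\qquad U(x)=T(a^1_{x_1},\dots,a^d_{x_d}). \tag{2}$$

A linear space of sequences is *admissible* if its restriction to each window has dimension at most $r$. The equations of Problem S say that, for each $\mu$, the $\mu$-lines span an admissible space.

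**Lemma 1.**

(a) *If $\Delta\ne0$, then $U$ solves Problem S.*

(b) *If $\Delta=0$, an arbitrarily small change of the data in $\{0,\dots,r\}^d$ makes Problem B unsolvable.*

(c) *If $\Delta\neq0$ and some Casoratian vanishes, then Problem S has infinitely many solutions.*

*Proof.* (a) Since $a^\mu_n=e_n$ for $n\in E$ and $F_\mu a_n^\mu=f^\mu_n$, the field $U$ takes the initial values. Its $\mu$-lines lie in the $r$-dimensional space $A_\mu$ spanned by the coordinate sequences of $a^\mu$.

(b) Let $\det F_\mu=0$. Continue the straight path of basic $\mu$-lines by one step in a third direction, staying in the core. In the window $\{0,\dots,r\}$ we get
$$\det\begin{pmatrix}F_\mu&f^\mu_r\\ g&t\end{pmatrix}=-g\,\operatorname{adj}(F_\mu)\,f^\mu_r .$$
Here $F_\mu$, $f_r^\mu$ and $g$ are disjoint sets of initial data, and only $t$ is unknown. Perturb $F_\mu$ to have rank exactly $r-1$. Then perturb $g$ and $f^\mu_r$ to make the right-hand side nonzero.

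(c) Let $W_\mu(n)=0$ with $n>0$; the case $n<0$ is symmetric. Choose a nonzero linear form $\ell$ that annihilates $a^\mu_n,\dots,a^\mu_{n+r-1}$. Put $\varphi(i)=\ell(a_i^\mu)$ for $i\ge n$ and $\varphi(i)=0$ for $i<n$. If this sequence is identically zero, let $\varphi$ instead be the indicator of $n+r$. In both cases $\varphi\neq0$, and $\varphi(i)=0$ for $i<n+r$.

The space $A_\mu+\mathbb K\varphi$ is admissible. Indeed, a window on which $\varphi$ is nonzero lies in $[n,\infty)$. On this half-line either $\varphi$ belongs to $A_\mu$, or $A_\mu$ has dimension less than $r$.

Since $r^{d-1}>r$, some $\mu$-line through the core is not basic. There is a product $M$ of sequences from the spaces $A_\nu$, $\nu\ne\mu$, whose restriction to $E^{d-1}$ is the indicator of that line. Then $\varphi(x_\mu)M$ is nonzero and vanishes at all initial points. Hence $U+t\varphi M$ solves Problem S for every $t$. ∎

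In particular, Problem B can be well posed only if all Casoratians are nonzero. Assume this for the rest of the section.

For a $(\mu,\nu)$-plane $\Pi$, substitute into $T$ the vectors $a^\lambda_{x_\lambda}$, $\lambda\neq\mu,\nu$, that correspond to its fixed coordinates. Let $D(\Pi)$ be the determinant of the resulting bilinear form. It is an explicit rational function of the initial data. We call $\Pi$ *regular* if $D(\Pi)\ne0$, and *singular* otherwise. By (2), the determinant of $U$ on the $r\times r$ square of $\Pi$ with lowest corner $(m,n)$ equals
$$D(\Pi)\,\frac{W_\mu(m)\,W_\nu(n)}{W_\mu(0)\,W_\nu(0)}. \tag{3}$$

Given a solution $u$ of Problem B, call a set of points *known* if $u=U$ on it. If all points of an elementary square but one are known, and the cofactor of the remaining point is nonzero, then that point is known too. A *cross* in a plane consists of $r$ consecutive lines of each of its two directions.

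**Lemma 2.** *Let $\Pi$ be a regular plane.*

(a) *If $\Pi$ contains a known cross, then $\Pi$ is known.*

(b) *If $\Pi$ is known, then so is every adjacent parallel plane $\Pi'$ that contains a known $r\times r$ square.*

*Proof.* (a) Move away from the cross one point at a time, using unbent squares. The cofactors are nonzero by (3).

(b) Any line of $\Pi'$, the adjacent line of $\Pi$, and the next $r-1$ lines of $\Pi$ form a path with one turn. In any window, the cofactors of the two end points of the first line are minors (3). So a line of $\Pi'$ is known once $r$ consecutive points on it are known. Apply this to $r$ parallel lines through the known square, and then to all lines of the other direction. ∎

## 3. Consistency on cubic lattices for $3\times3$ determinants

Let $N=d=3$. Denote the coordinates by $x,y,z$, and write $a_i,b_j,c_k$ for $a^1_i,a^2_j,a^3_k$. The plane $x=i$ is singular exactly when $a_i$ is a zero of the quadratic form $\det T(a,\cdot,\cdot)$, and similarly in the other directions.

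**Theorem 1.** *Problem B for $3\times3$ determinants is well posed on $\mathbb Z^3$ if and only if all Casoratians are nonzero and neither of the following holds.*

(E1) *There is a point $(i,j,k)$ with $U(i,j,k)\ne0$ such that the nine planes $x=i+s$, $y=j+s$, $z=k+s$, $s\in\{-1,0,1\}$, are singular.*

(E2) *All planes $z=k$ are singular, and there are singular planes $x=i$ and $y=j$ on whose common line $U$ is not identically zero.*

*If $\Delta\neq0$ and the criterion fails, there are infinitely many solutions.*

*Proof.* By Lemma 1 we may assume that all Casoratians are nonzero, and it remains to decide whether $U$ is the only solution. Consecutive vectors in each of the sequences $a,b,c$ are now independent. The planes $x=0$ and $y=0$ are regular, since their determinants are $W_2(0)$ and $W_1(0)$.

*A normal form.* Suppose that two independent vectors, substituted into one argument of $T$, give bilinear forms of rank at most one. This happens whenever two adjacent parallel planes are singular. Then
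$$T(a,b,c)=a'b'c'+a''b''c'', \tag{4}$$
where primes denote linear forms. The forms $a',a''$ are independent. Otherwise some $a\neq0$ would satisfy $T(a,\cdot,\cdot)=0$, and hence $F_1a=0$. The same holds for $b',b''$ and for $c',c''$.

In these coordinates, $x=i$ is singular if and only if $a_i'a_i''=0$, and similarly for $y$ and $z$. In two adjacent singular planes, different coordinates vanish.

*Nonuniqueness under* (E1). After interchanging the primes if necessary, we have
$$a_i''=b_j''=c_k''=0,\qquad a'_{i\pm1}=b'_{j\pm1}=c'_{k\pm1}=0 .$$
By (4), $U$ vanishes on every line that is adjacent and parallel to a line through $p=(i,j,k)$. So every elementary square containing $p$ has a zero row that avoids $p$. Since $x=0$ and $y=0$ are regular, both $i$ and $j$ are outer, and $p$ is not an initial point. The value at $p$ can therefore be changed arbitrarily.

*Nonuniqueness under* (E2). We may assume $a'_i=b'_j=0$. Note that $i,j\ne0$. Let $\chi$ be the indicator of the integers lying strictly on the other side of $i$ from $0$. Define $\psi$ in the same way for $j$, and put
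$$u(x,y,z)=\bigl(1+t\chi(x)\psi(y)\bigr)a'_xb'_yc'_z+a''_xb''_yc''_z .$$
This field takes the initial values, and different $t$ give different fields. Its $z$-lines lie in $\langle c',c''\rangle$.

Its $x$-lines with $\psi(y)=0$ lie in $\langle a',a''\rangle$. Those with $\psi(y)=1$ or $y=j$ lie in $\langle(1+t\chi)a',a''\rangle$. The only paths of $x$-lines not covered by these statements are $(y,z)=(j-1,k),(j,k),(j+1,k)$. If $c_k'=0$, these three lines are multiples of $a''$. If $c''_k=0$, the middle line is zero. So (1) holds in both cases. The argument for $y$-lines is symmetric.

*Uniqueness.* Suppose that neither (E1) nor (E2) holds, and let $u$ be a solution. The basic $x$-lines and $z$-lines form a cross in $y=0$. By Lemma 2, the planes $y=0,1$ are known. Now $x=0$ contains a known cross, so the planes $x=0,1$ are known as well.

*Case 1: some plane $z=k_0$ is regular.* By Lemma 2, the planes $z=k_0$ and $z=k_0+1$ are known. Every plane now contains a known cross. Hence all regular planes, and all planes adjacent to them, are known.

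Suppose that some point is not known. Choose such a point $p=(i,j,k)$ at the least lattice distance from the cube $\{0,1\}^2\times\{k_0,k_0+1\}$. Reflecting the axes, we may assume $i,j\ge2$ and $k\ge k_0+2$. All nine planes listed in (E1) are singular, so $U(p)=0$.

Each of $a_i,b_j,c_k$ has exactly one zero coordinate. Since $U(p)=0$, these zeros are not all in the same position. Permuting the axes, we may assume $a_i'=b_j''=0$. Then $U$ is a nonzero multiple of $c'$ on the $z$-line $(i-1,j)$, and a nonzero multiple of $c''$ on the $z$-line $(i,j-1)$.

Consider the bent square with $z$-lines $(i-1,j),(i,j),(i,j-1)$ and window $\{k-2,k-1,k\}$. Its eight points other than $p$ are known by minimality. The cofactor of $p$ is a nonzero multiple of $W_3(k-2)$. Thus $p$ is known, a contradiction.

*Case 2: all planes $z=k$ are singular.* The form (4) applies, and $c_k'$ and $c''_k$ vanish alternately. We show that the $z$-line $(i,j)$ is known, by induction on its distance from $\{0,1\}^2$. By reflection, assume $i,j\ge2$.

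Suppose that $y=j-1$ is regular. For each $k$, use the $x$-lines $(y,z)=(j-1,k+1),(j-1,k),(j,k)$ in the window $\{i-2,i-1,i\}$. By (3), the point $(i,j,k)$ is known. If $x=i-1$ is regular, use $y$-lines in the same way.

Suppose that both planes are singular. Since (E2) fails, we may assume $a'_{i-1}=b''_{j-1}=0$. Then $a''_{i-1},a_i',b'_{j-1},b_j''$ are nonzero. Put $\varepsilon_k=u(i,j,k)-U(i,j,k)$ and $\delta=(0,0,1)$.

Let $c_k''=0$. In the window $\{i-2,i-1,i\}$, the $x$-lines $(j-1,k),(j,k),(j,k+1)$ of $u$ are
$$b'_{j-1}c_k'\,a',\qquad b_j'c_k'\,a'+\varepsilon_k\delta,\qquad b_j''c''_{k+1}\,a''+\varepsilon_{k+1}\delta .$$
Their determinant is $\varepsilon_k\,b'_{j-1}c'_kb''_jc''_{k+1}\det(a',\delta,a'')$. All factors after $\varepsilon_k$ are nonzero, so $\varepsilon_k=0$.

Let $c_k'=0$. In the window $\{j-2,j-1,j\}$, the $y$-lines $(x,z)=(i-1,k),(i,k),(i,k+1)$ have determinant $\varepsilon_k\,a''_{i-1}c''_ka_i'c'_{k+1}\det(b'',\delta,b')$. Again $\varepsilon_k=0$, and the induction is complete. ∎

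Both exceptional cases occur. Take the data from a field of the form (4) in which consecutive vectors are independent and $a_0'a_0''b_0'b_0''\ne0$. If each of $a,b,c$ contains the segment $(0,1),(1,0),(0,1)$, then (E1) holds. If $c$ alternates between $(1,0)$ and $(0,1)$, and both $a$ and $b$ contain $(0,1)$, then (E2) holds.

Each of (E1) and (E2) makes $c_{k-1}$ proportional to $c_{k+1}$ for some $k$. This gives a simple sufficient condition.

**Corollary 1.** *If all Casoratians are nonzero and $\det(f^3_{k-1},f^3_{k+1})\neq0$ for all $k$, then Problem B is well posed on $\mathbb Z^3$. In particular, this is so if the condition of* [3] *is imposed on all elementary squares of the lattice.*

On one cube much less is needed.

**Proposition 1.** *The 57 equations in the cube $\{0,1,2\}^3$ have exactly one solution if four minors are nonzero: $W_1(1)$ and the determinants of the faces $x=0$, $y=0$, $y=1$ of the core.*

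*Proof.* We have $\Delta\ne0$, so $U$ is a solution. The values $u_{210},u_{211},u_{120},u_{121},u_{012},u_{112}$ are determined by bent squares containing two basic lines. The planes $y=0$ and $y=1$ then determine $u_{202}$ and $u_{212}$.

Bent squares with two lines in $y=1$ determine $u_{220},u_{221},u_{022},u_{122}$. In each case the cofactor is, up to sign, the determinant of the face $y=1$. Finally, the $z$-lines $(1,1),(2,1),(2,2)$ determine $u_{222}$. Its cofactor is nonzero by (3), since $W_1(1)\ne0$. ∎

## 4. The stronger consistency principle for $N\times N$ determinants

For Problem S there are no exceptional cases, and no stability requirement is needed.

**Theorem 2.** *Let $N\ge3$ and $d\ge3$, and let the initial data be arbitrary. Problem S has exactly one solution if and only if all Casoratians are nonzero.*

*Proof.* Suppose that all Casoratians are nonzero. A solution exists by Lemma 1. In any solution, the restriction of a $\mu$-line to $\{n,\dots,n+r\}$ is a combination of the basic lines. Since $W_\mu(n)W_\mu(n+1)\neq0$, either end value is determined by the other $r$ values. Thus every line is determined by its values on $E$. Extending from the core in the directions $1,\dots,d$ in turn gives uniqueness.

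Conversely, let $u$ be the only solution, and let $V_\mu$ be the span of its $\mu$-lines. If $\dim V_\mu<r$, enlarge $V_\mu$ to an $r$-dimensional space containing the indicator of the integer $r$. Each $V_\mu$ is now admissible and has dimension at least $r$.

Adding to $u$ a product $v_1(x_1)\cdots v_d(x_d)$ with $v_\mu\in V_\mu$ preserves all the equations. Hence no nonzero product of this kind vanishes at all initial points.

Let $Z_\mu\subset V_\mu$ consist of the sequences vanishing on $E$. If two of the $Z_\mu$ are nonzero, a product with one factor from each vanishes at all initial points, which is impossible.

Suppose that exactly one $Z_\mu$ is nonzero. Then the restriction $V_\nu\to\mathbb K^E$ is bijective for every $\nu\ne\mu$. Choose the factors $v_\nu$ so that their product on $E^{d-1}$ is the indicator of a non-basic $\mu$-line, and choose $0\ne v_\mu\in Z_\mu$. This gives the same contradiction.

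So all $Z_\mu$ vanish. Therefore no $V_\mu$ was enlarged, and each restricts bijectively onto $\mathbb K^E$. Using the bases of the $V_\mu$ dual to the points of $E$, we get
$$u(x)=T(\alpha^1_{x_1},\dots,\alpha^d_{x_d}),\qquad \alpha^\mu_n=e_n\quad(n\in E).$$
No vector $\kappa\neq0$ in the $\mu$th argument annihilates $T$. Otherwise the restrictions of all $\mu$-lines to $E$ would lie in a hyperplane.

If $F_\mu\kappa=0$ for some $\kappa\ne0$, replace $\alpha_r^\mu$ by $\alpha^\mu_r+\kappa$. This gives a different solution with the same initial data. Hence $\Delta\ne0$, and Lemma 1(c) shows that all Casoratians are nonzero. ∎

## 5. Consistency on the lattices $\mathbb Z^d$ for determinants of arbitrary orders

We return to Problem B. The natural extension of the condition of [3] is the following.

(M) *In the matrices of all elementary squares, every $r\times r$ minor formed only by initial data is nonzero.*

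By Corollary 1, (M) implies uniqueness when $N=d=3$. This is the only such case.

**Theorem 3.** *For $N,d\ge3$ with $(N,d)\ne(3,3)$, there are initial data satisfying* (M) *for which Problem B has infinitely many solutions.*

*Proof.* Fix $n\ge3N$, and call the indices $n-1,n,n+1$ special. All parameters not specified below are taken algebraically independent over $\mathbb Q$.

For $N\geq4$, choose vectors $g^\mu(x)\in\mathbb K^r$ with $g^\mu(n)=(1,0,\dots,0)$ and $g_1^\mu(n\pm1)=0$, and put
$$u(x)=\sum_{s=1}^r\prod_{\mu=1}^d g^\mu_s(x_\mu).$$
For $N=3$ and $d\ge4$, choose numbers $\xi^\mu(x)$ with $\xi^\mu(n)=0$, and put
$$u(x)=\sum_{\mu=1}^d\prod_{\nu\ne\mu}\xi^\nu(x_\nu),\qquad g^\mu=(1,\xi^\mu).$$

In both cases every $\mu$-line has the form $x_\mu\mapsto\langle g^\mu(x_\mu),v\rangle$ with $v\in\mathbb K^r$, so (1) holds. Moreover, $u$ vanishes on every line adjacent and parallel to a line through $p=(n,\dots,n)$. As in case (E1), the value at $p$ can be changed arbitrarily.

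It remains to check (M). A minor on $r$ distinct $\mu$-lines is the determinant of $r$ vectors $g^\mu(x)$ times the determinant of their $r$ vectors $v$. Any $r$ of the vectors $g^\mu(x)$ are independent; in the first example this uses $r\ge3$.

Suppose that no transverse coordinate of these lines is special. In the first example, the second determinant is a nonzero polynomial in the free parameters. To see this, specialize $g_s^\nu$ to the indicator of the $\nu$th coordinate of the $s$th line, which gives the identity matrix. In the second example,
$$v=\Bigl(\prod_{\nu\ne\mu}\xi^\nu\Bigr)\Bigl(1,\ \sum_{\nu\ne\mu}1/\xi^\nu\Bigr),$$
and distinct lines give independent vectors.

Now suppose that one line has a special $\nu$th coordinate. Then all $r$ lines have an outer $\nu$th coordinate, so all initial points on them lie on basic $\nu$-lines. The minor is therefore also a minor on the basic $\nu$-lines, and the previous case applies. ∎

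We next give conditions that do imply uniqueness. Let $h(p)$ be the lattice distance from $p$ to the core. Call $p$ *accessible* if, for some two outer directions $\mu,\nu$ of $p$, a regular $(\mu,\nu)$-plane passes through $p$ or through a neighbour $p'$ with $h(p')\le h(p)$.

**Theorem 4.** *Let $N,d\ge3$. Suppose that all Casoratians are nonzero, all planes meeting the core are regular, and all points with at least three outer coordinates are accessible. Then Problem B is well posed on $\mathbb Z^d$.*

*Proof.* Let $u$ be a solution. The $(1,d)$-plane through the origin contains a cross of basic lines. By Lemma 2, it is known, and so are all parallel planes meeting the core. Thus all $d$-lines meeting the core are known.

Each $(\mu,d)$-plane through the origin now contains a known cross. The same argument shows that all $\mu$-lines meeting the core are known. By Lemma 2(a), all planes meeting the core are known. These planes contain every point with at most two outer coordinates.

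Proceed by induction on $h(p)$, and let $\mu,\nu$ be as in the definition of accessibility. If the regular plane passes through $p$, use its unbent square that has a corner at $p$ and extends towards the core. All other points of this square have smaller $h$, so $p$ is known by (3).

Otherwise the plane passes through $p'$, and the same argument shows that $p'$ is known. Take the $\mu$-lines through $p$, through $p'$, and through the next $r-1$ points from $p'$ towards the core in direction $\nu$. Use the window that ends at $p_\mu$ and extends towards $E$. All points of this bent square other than $p$ are known, and the cofactor of $p$ is nonzero by (3). ∎

In the following cases a single condition on the core is enough, and the criterion becomes that of Theorem 2.

**Theorem 5.** *Let $N=3$ and $d\ge4$, or let $N\geq3$ and $d\ge16N$. There is a nonzero polynomial $R$ in the core values alone with the following property. For all initial data with $R\ne0$, Problem B has exactly one solution if and only if all Casoratians are nonzero.*

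*Proof.* Include in $R$ the factors $D(\Pi)$ for all planes meeting the core. Then $\Delta\ne0$, and necessity follows from Lemma 1(c).

For sufficiency, consider the cores that admit data with nonzero Casoratians and an inaccessible point $p$ having $m\ge3$ outer coordinates. By Theorem 4, it is enough to show that these cores lie in a hypersurface. We may work over $\mathbb C$. We may also fix the outer directions of $p$ and its remaining coordinates, as there are finitely many choices. We use the fact that an algebraic family of sets of codimension at least $c$, depending on fewer than $c$ parameters, is contained in a hypersurface.

For each direction $\lambda$, choose a neighbour $p^\lambda$ of $p$ in that direction with $h(p^\lambda)\le h(p)$. Let $\alpha^\lambda$ and $\beta^\lambda$ be the terms of the sequence $a^\lambda$ corresponding to $p$ and $p^\lambda$. They are independent. For a direction that is not outer, they are standard basis vectors.

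*The case $N=3$, $m=3$.* Let $\mu,\nu,\tau$ be the outer directions, and let $\lambda$ be another direction. The $(\mu,\nu)$-planes through $p$ and $p^\lambda$ are singular. So $\alpha^\tau$ is a common zero of two binary quadratic forms. These forms depend on disjoint sets of core values, and each can be arbitrary. Their resultant defines the required hypersurface.

*The case $N=3$, $m\ge4$.* For a set $S$ of outer directions, let $G_S$ be the value of $T$ with $\beta^\mu$ in the arguments $\mu\in S$ and $\alpha^\mu$ in all others. For fixed vectors, the $G_S$ are independent linear functions of the core. Inaccessibility gives
$$G_\varnothing G_{\mu\nu}=G_\mu G_\nu,\qquad G_\lambda G_{\lambda\mu\nu}=G_{\lambda\mu}G_{\lambda\nu} \tag{5}$$
for distinct outer $\lambda,\mu,\nu$. These equations express degeneracy of bilinear forms. Hence the first condition depends only on the $\alpha$'s, and the second only on the $\alpha$'s and $\beta^\lambda$. Each outer vector contributes one projective parameter. There are three possibilities.

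- If $G_\varnothing\ne0$, the first equations determine all $G_{\mu\nu}$. The codimension is $\binom m2>m$, with $m$ parameters.
- If $G_\varnothing=0$ and all $G_\mu=0$, we have $m+1$ independent linear conditions. Together they depend only on the $\alpha$'s, so there are $m$ parameters.
- Otherwise $G_\varnothing=0$ and, by (5), exactly one $G_\lambda$ is nonzero. The $m$ conditions $G_\varnothing=0$ and $G_\mu=0$, $\mu\ne\lambda$, together depend only on the $\alpha$'s. The second equations determine all $G_{\lambda\mu\nu}$. The codimension is $m+\binom{m-1}2>m+1$, with $m+1$ parameters.

*The case $d\ge16N$.* Choose $k=\lceil m/4\rceil$ disjoint pairs of outer directions. For each pair $(\mu,\nu)$ and each of the remaining $d-2k$ directions $\lambda$, the $(\mu,\nu)$-plane through $p^\lambda$ is singular.

Complete each pair $\alpha^\mu,\beta^\mu$ to a basis. In these bases we obtain $k(d-2k)$ singular $r\times r$ matrices of coefficients of $T$. Matrices with different $\lambda$ share no entries. Matrices with the same $\lambda$ share only the top left entry. Whatever value that entry has, each determinant is a nonzero polynomial in the other entries.

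The codimension is therefore at least
$$k(d-2k)\ge\frac m4\cdot\frac{d-3}2>2m(r-1).$$
The number of projective parameters is at most $2m(r-1)$. ∎

The results of this section remain true if paths with several turns are allowed. The uniqueness proofs use at most one turn, and all the solutions constructed satisfy (1) along arbitrary paths.

Two questions about Problem B remain open. For $N\ge4$ and $d<16N$ there is a gap between the necessary condition of Lemma 1 and the sufficient condition of Theorem 4. Also, when $\Delta=0$ the problem is never well posed, but we have not excluded that some such data have exactly one solution.

## 6. Relations on unbent elementary $3\times3$ squares

Let $N=d=3$ and $\mathbb K=\mathbb C$, and impose (1) only on unbent squares. Twelve lines meet the core, four in each direction. Generic data on all twelve are inconsistent [3, Section 3].

**Theorem 6.** *Choose $m_1,m_2,m_3$ of these lines in the three directions. Prescribe values, algebraically independent over $\mathbb Q$, on the chosen lines and on the core. They extend to a field satisfying* (1) *on all coordinate planes if and only if, after a permutation, $(m_1,m_2,m_3)$ is componentwise at most one of*
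$$(3,3,3),\qquad(4,2,2),\qquad(4,4,1).$$
*In particular, the largest possible number of lines is nine.*

*Proof.* For existence it suffices to treat the three listed triples, since further generic data can always be added.

For $(4,2,2)$, let $A_i=(u_{ijk})_{j,k\in\{0,1\}}$ and put $u_{ijk}=b_j^{\mathsf T}A_ic_k$. Here $b_j=e_j$ and $c_k=e_k$ for the indices $0,1$. The other vectors are determined by the two prescribed lines of the corresponding direction. Every plane has rank at most two.

For $(4,4,1)$, extend the crosses in $z=0$ and $z=1$ to arrays of rank two. Make each other plane $z=k$ the multiple of the plane $z=0$ required by the prescribed $z$-line. Again every plane has rank at most two.

For $(3,3,3)$, the form $\det T(\cdot,\cdot,c)$ has two distinct roots. So the core has the form (4). All twelve numbers $a_i',\dots,c_k''$ with indices $0,1$ are nonzero, since all faces of the core are nonsingular. For these indices put
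$$\alpha_i=(a_i',a_i'',0),\qquad\beta_j=(0,b_j',b_j''),\qquad\gamma_k=(c_k'',0,c_k').$$
Then on the core
$$u_{ijk}=\det(\alpha_i,\beta_j,\gamma_k). \tag{6}$$
The four vectors $\beta_j\times\gamma_k$ span $\mathbb C^3$. Their only linear relation is
$$(b_1'\beta_0-b_0'\beta_1)\times(c_1''\gamma_0-c_0''\gamma_1)=0,$$
and all four of its coefficients are nonzero. So any three of these vectors are independent. Hence the three prescribed $x$-lines determine $\alpha_i\in\mathbb C^3$ for every $i$ through (6). The other two directions are treated cyclically. Define $u$ by (6) everywhere. A skew form on $\mathbb C^3$ has rank at most two, so every plane has rank at most two.

For the converse it suffices to exclude $(4,3,2)$. Suppose that $u$ is a solution, and let $\ell_{jk}$ be the line $i\mapsto u_{ijk}$. If two adjacent lines have nonzero Casoratians on an interval, then (1) makes the next line of their plane a combination of them with constant coefficients there. Therefore
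$$\ell_{2k}=\rho^k_0\ell_{0k}+\rho^k_1\ell_{1k},\qquad \ell_{j2}=\sigma^j_0\ell_{j0}+\sigma^j_1\ell_{j1},\qquad j,k\in\{0,1\},$$
for some vectors $\rho^k,\sigma^j\in\mathbb C^2$.

Both $\rho^k$ are nonzero, since each of the planes $z=0,1$ contains a prescribed $y$-line. Also $\rho^0\ne\rho^1$, since otherwise the three prescribed $y$-lines would be dependent on $\{0,1,2\}$.

Over any finitely generated subfield of $\mathbb C$, the entries of all $A_i$ with sufficiently large $i$ are algebraically independent. So the Casoratians of $\ell_{20},\ell_{21}$ are nonzero for large $i$, and there $\ell_{22}$ is a constant combination of these two lines. For large $i$, the matrix $(u_{ijk})_{0\le j,k\le2}$ is thus a fixed linear function $L(A_i)$. By algebraic independence, $\det L(A)$ vanishes identically.

For a matrix $A=(\eta_j\zeta_k)$ of rank one, expansion along the last row and column gives
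$$\det L(A)=-\eta_0\eta_1\zeta_0\zeta_1\,\langle\rho^0-\rho^1,\eta\rangle\,\langle\sigma^0-\sigma^1,\zeta\rangle .$$
Hence $\sigma^0=\sigma^1$; call this vector $\sigma$. Cramer's rule, applied to the two prescribed $z$-lines, gives $\sigma_0\sigma_1\ne0$.

Now $\det L(A)=\det A\cdot(\ell_{22}-\sigma_0\ell_{20}-\sigma_1\ell_{21})$. So for large $i$ we have $\ell_{j2}=\sigma_0\ell_{j0}+\sigma_1\ell_{j1}$ for $j=0,1,2$. Consequently
$$\ell_{22}-\rho^0_0\ell_{02}-\rho^0_1\ell_{12}=\sigma_1\bigl[(\rho^1_0-\rho^0_0)\ell_{01}+(\rho^1_1-\rho^0_1)\ell_{11}\bigr].$$
The right-hand side is a nonzero linear form in $A$ that involves neither $\ell_{00}$ nor $\ell_{10}$. Since $\sigma_0\neq0$, the forms $\ell_{02},\ell_{12},\ell_{22}$ are independent. Their determinant at three consecutive large values of $i$ is therefore nonzero. This contradicts (1) in the plane $z=2$. ∎
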